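\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{\Large\bfseries Gaussian Width and the Peak Intrinsic Index of Convex Sets:\\ Optimal Bounds at Every Scale}
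\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pathak and Zhivotovskiy decomposed the Gaussian width $w(T)$ of a compact convex set into a quadratically penalized width at scale $\sigma$ and an integral over the larger scales. They showed that the sum changes by at most a universal factor when the first term is replaced by $\sigma$ times the peak index of the intrinsic volumes of $T/(\sigma\sqrt{2\pi})$.

We compare the peak index with the first term itself, at every scale, and find the optimal constants. If $F(\nu)$ is the penalized width about the best center and $\mu_\sigma$ is the mean of the intrinsic volume distribution at scale $\sigma$, then
\[
\min\{\sigma,\nu/2\}\,\mu_\sigma\le F(\nu)\le(\sigma+\nu/2)\,\mu_\sigma
\qquad\text{for all }\sigma,\nu>0.
\]
Both constants are best possible for every $\sigma$ and $\nu$, and the peak index obeys the same bounds up to lower-order terms. We also show that the peak index $i^\star$ of $T/\diam(T)$ determines the width up to an additive error:
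$i^\star\le\sqrt{2\pi}\,w(T)/\diam(T)<i^\star+1+\pi$, where $1+\pi$ is optimal. No symmetry is assumed. The proofs use Stein's identity for area measures and a coupling of two diffusions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T\subset\R^d$ be a nonempty compact convex set with support function $h_T$, and let $g$ be a standard Gaussian vector. The Gaussian width of $T$ is
\[
w(T)=\E h_T(g)=\E\sup_{x\in T}\,\langle g,x\rangle .
\]
The majorizing measures theorem \cite{Tal} gives its order of magnitude, through an optimization over partitions that can rarely be carried out. Pathak and Zhivotovskiy \cite{PZ} proposed a description that uses convexity instead. If $0\in T$, then by \cite[Theorems 2.1 and 2.2]{PZ}, for every $\sigma>0$,
\begin{equation}\label{eq:decomp}
w(T)=F_0(\sigma)+\tfrac12\cI(\sigma)=\cT(\sigma)+\tfrac12\cJ(\sigma),
\end{equation}
where
\begin{align*}
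F_0(\sigma)&=\E\sup_{x\in T}\Big\{\langle g,x\rangle-\frac{\|x\|^2}{2\sigma}\Big\},
&\cI(\sigma)&=\int_\sigma^\infty\E\|\Pi_{T/\nu}(g)\|^2\,\ud\nu,\\
\cT(\sigma)&=\max_{r\ge0}\Big\{w(T\cap rB_2^d)-\frac{r^2}{2\sigma}\Big\},
&\cJ(\sigma)&=\int_\sigma^\infty\frac{r(\nu)^2}{\nu^2}\,\ud\nu .
\end{align*}
Here $\Pi$ denotes metric projection, and $r(\sigma)$ is the maximizer in $\cT(\sigma)$, the radius from Chatterjee's analysis of least squares \cite{Cha}.

They then related \eqref{eq:decomp} to the intrinsic volumes $V_k$. Following \cite{LMNPT}, let $Z_\sigma$ be the random variable with
\[
\P\{Z_\sigma=k\}\ \propto\ V_k\Big(\frac{T}{\sigma\sqrt{2\pi}}\Big),\qquad k=0,\dots,d.
\]
Write $\mu_\sigma$ for its mean, the \emph{central intrinsic volume}, and $i_\sigma$ for any of its modes, the \emph{peak intrinsic index}. If $\diam(T)>0$, let $i^\star$ maximize $V_k(T/\diam(T))$ over $k\ge1$. Theorem 2.3 of \cite{PZ} states that for $0<\sigma<w(T)$,
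\begin{equation}\label{eq:PZ}
w(T)\asymp\sigma i_\sigma+\cI(\sigma)\asymp\sigma i_\sigma+\cJ(\sigma),
\qquad\text{and}\qquad w(T)\asymp i^\star\diam(T),
\end{equation}
where $\asymp$ hides universal factors. The proof gives $w(T)\le45\sigma i_\sigma+\cJ(\sigma)$ and $w(T)\le21\,i^\star\diam(T)$.

Two questions remain. First, \eqref{eq:PZ} does not determine the order of $i_\sigma$ once the integral is comparable to $w(T)$, which is the case at all small scales. Is $\sigma i_\sigma$ comparable to the first term of \eqref{eq:decomp} itself? The proof of \eqref{eq:PZ} passes through the Wills functional $W=\sum_kV_k$, and this step loses too much. For a body with interior, $\sigma\log W(T/(\sigma\sqrt{2\pi}))\sim\sigma d\log(1/\sigma)$ as $\sigma\to0$, whereas $F_0(\sigma)\le\sigma d/2$. Second, since \eqref{eq:decomp} is exact, what are the best constants in \eqref{eq:PZ}?

We answer both questions. For $T=-T$, and for general $T$ after a translation, we prove that
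\begin{equation}\label{eq:intro}
\tfrac12\sigma(i_\sigma-1)\ \le\ w(T)-\tfrac12\cI(\sigma)\ \le\ \tfrac32\sigma i_\sigma+\sigma
\end{equation}
at any scale $\sigma>0$. This is a special case of Theorem \ref{thm:main}, in which the penalty and the intrinsic volumes may be taken at different scales. In Theorem \ref{thm:one} we also prove
\[
w(T)\le\sigma(i_\sigma+1)+\cJ(\sigma)
\qquad\text{and}\qquad
i^\star\le\frac{\sqrt{2\pi}\,w(T)}{\diam(T)}<i^\star+1+\pi .
\]
The coefficients of $\sigma i_\sigma$ and $\cJ(\sigma)$ in these bounds are optimal, as is the constant $1+\pi$.

Several earlier results relate intrinsic volumes to local Gaussian widths. Building on Vitale's Gaussian representation \cite{Vit96}, Mourtada \cite{Mou25} characterized $\log W$ up to universal factors by local widths and covering numbers. He recently did the same for suitably normalized individual intrinsic volumes \cite{Mou26}. Dospolova, Germanskov and Zaporozhets \cite{DGZ} bound $\log W$ by an integral of local widths, and Paouris, Pivovarov and Valettas \cite{PPV} compare $V_k^{1/k}$ with $V_1$. These estimates concern the size of the intrinsic volumes. The peak depends on the ratios of consecutive ones, and covering numbers do not enter our bounds. A closer analogue holds for a convex cone $C$, whose conic intrinsic volumes have mean exactly $\E\|\Pi_C(g)\|^2$ \cite{ALMT}. Theorem \ref{thm:main} is a counterpart of that identity for compact sets.

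The proofs have two ingredients.
\begin{itemize}
\item \textbf{Stein's identity for area measures.} The $k$th area measure of $T$, given a Gaussian radial part, has a Stein kernel that lies between $0$ and $I_d$ and has trace $d-k$. The kernel comes from Reilly's Newton tensors \cite{Rei}; compare Fathi's construction from moment maps \cite{Fat}. We combine it with Gaussian interpolation, as in \cite{NPV}, and with the Alexandrov--Fenchel inequality read as a spectral bound, a viewpoint that goes back to Hilbert (see \cite{SvH}).
\item \textbf{A coupling for Hadwiger's density.} As observed in \cite{LMNPT}, $\mu_1$ is determined by the second moment of $\dist(\cdot,T)$ under the density proportional to $e^{-\dist(\cdot,T)^2/2}$. We compare this density with the Gaussian by driving their Langevin diffusions with the same Brownian motion. The resulting inequality is in the spirit of Harg\'e's convex comparison \cite{Har}, but it involves the Fisher information.
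\end{itemize}

We also obtain the following consequences.
\begin{itemize}
\item \textbf{A reverse Alexandrov--Fenchel inequality} for three consecutive intrinsic volumes, with a dimension-free error governed by the circumradius (Proposition \ref{prop:ratios}).
\item \textbf{Monotonicity under inclusion} of the central intrinsic volume, up to the optimal factor $2$ (Corollary \ref{cor:mono}).
\item \textbf{A formula for the worst-case degrees of freedom} of least squares over $T$, up to a factor $8/3$ (Corollary \ref{cor:mono}).
\end{itemize}

Throughout, $T$ is nonempty, compact and convex, $\|\cdot\|$ is the Euclidean norm, $R(T)$ is the radius of the smallest ball containing $T$, and $\kappa_j$ is the volume of $B_2^j$.

\section{Optimal bounds via the distribution of intrinsic volumes}

Intrinsic volumes are invariant under translation and $F_0$ is not, so we first choose the center of the penalty. For $\theta\in\R^d$ and $\nu>0$, set
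\begin{equation}\label{eq:F}
F_\theta(\nu)=\E\sup_{x\in T}\Big\{\langle g,x-\theta\rangle-\frac{\|x-\theta\|^2}{2\nu}\Big\}
=\frac{\nu d}{2}-\frac{\E\dist(\theta+\nu g,T)^2}{2\nu},
\qquad F(\nu)=\max_{\theta}F_\theta(\nu).
\end{equation}
The map $\theta\mapsto F_\theta(\nu)$ is concave and differentiable, and it tends to $-\infty$ at infinity. Its maximizers are the solutions of
\begin{equation}\label{eq:center}
\theta=\E\,\Pi_T(\theta+\nu g).
\end{equation}
We call them \emph{centers at scale $\nu$}. They lie in $T$, and if $T=-T$ the origin is a center at every scale.

We write $F_T$ and $\mu_\sigma(T)$ when the set needs to be named. By its definition, $F_T(\nu)$ is nondecreasing in $\nu$, monotone in $T$, additive over Cartesian products, and independent of translations and of the ambient dimension. Moreover,
\begin{equation}\label{eq:scaling}
F_{cT}(c\nu)=cF_T(\nu)\quad(c>0),\qquad\qquad F_T(c\nu)\ge cF_T(\nu)\quad(0<c\le1).
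\end{equation}
The second relation follows from the first, since $T$ contains a translate of $cT$.

\subsection{The first term of the decomposition}

\begin{theorem}\label{thm:main}
For every nonempty compact convex set $T\subset\R^d$ and all $\sigma,\nu>0$,
\begin{equation}\label{eq:main-mean}
\min\Big\{\sigma,\frac\nu2\Big\}\,\mu_\sigma\ \le\ F(\nu)\ \le\ \Big(\sigma+\frac\nu2\Big)\mu_\sigma .
\end{equation}
The peak intrinsic index satisfies
\begin{equation}\label{eq:main-mode}
\min\Big\{\sigma,\frac\nu2\Big\}\,(i_\sigma-\delta)\ \le\ F(\nu)\ \le\ \Big(\sigma+\frac\nu2\Big)i_\sigma+\sigma
\end{equation}
with $\delta=\sqrt{i_\sigma}$. If $\nu<2\sigma$, one may also take $\delta=\nu/(2\sigma-\nu)$.
\end{theorem}

The proof is in Section \ref{sec:proof-main}. The two sides of \eqref{eq:main-mean} are closest at $\nu=2\sigma$, where
\begin{equation}\label{eq:two}
\sigma\mu_\sigma\le F(2\sigma)\le2\sigma\mu_\sigma .
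\end{equation}
The choice $\nu=\sigma$ gives the term-by-term form of \eqref{eq:PZ}.

\begin{corollary}\label{cor:width}
Let $0\in T$ and $\sigma>0$. Then the upper bound in \eqref{eq:intro} holds. If the origin is a center at scale $\sigma$, then the lower bound holds too, and
\[
\tfrac14\sigma i_\sigma\le w(T)-\tfrac12\cI(\sigma)\le\tfrac52\sigma i_\sigma
\qquad\text{provided }\sigma<w(T).
\]
\end{corollary}

The lower bound in \eqref{eq:intro} needs the centering. For $T=[0,L]^d$ with $L\to\infty$, we have $i_\sigma=d$ and $F_0(\sigma)\to\sigma d/4$.

The next corollary involves the degrees of freedom of the least squares estimator,
$\mathrm{df}_\sigma(\theta)=\sigma^{-1}\E\langle g,\Pi_T(\theta+\sigma g)\rangle$.

\begin{corollary}\label{cor:mono}
If $M\subset T$ are nonempty compact convex sets, then $\mu_\sigma(M)\le2\mu_\sigma(T)$. Moreover,
\[
\mu_\sigma(T)\le\max_{\theta\in T}\mathrm{df}_\sigma(\theta)\le\tfrac83\mu_\sigma(T).
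\]
\end{corollary}

\subsection{Gaussian width up to an additive error}

At large scales the integral is small, and the coefficient of $\sigma i_\sigma$ matters most. It can be reduced to one.

\begin{theorem}\label{thm:one}
Let $T\subset\R^d$ be a compact convex set containing the origin. For every $\sigma>0$,
\begin{equation}\label{eq:one}
w(T)\le\sigma(i_\sigma+1)+\cJ(\sigma),
\end{equation}
and
\begin{equation}\label{eq:radius}
\sigma i_\sigma\le w(T)\le\sqrt{\sigma^2(i_\sigma+1)^2+2i_\sigma R(T)^2}.
\end{equation}
In particular, if $\diam(T)>0$, then
\begin{equation}\label{eq:pi}
i^\star\le\frac{\sqrt{2\pi}\,w(T)}{\diam(T)}\le\sqrt{(i^\star+1)^2+2\pi i^\star}<i^\star+1+\pi .
\end{equation}
If $T=-T$, the constant $1+\pi$ can be replaced by $1+\pi/2$.
\end{theorem}

The proof is in Section \ref{sec:proof-one}; the lower bounds are already in \cite{PZ}. Note that \eqref{eq:pi} gives $w(T)\le1.28\,i^\star\diam(T)$, and that $w(T)\sim i^\star\diam(T)/\sqrt{2\pi}$ uniformly as $i^\star\to\infty$.

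The two integrals can be exchanged in all these statements at a cost of lower order.

\begin{proposition}\label{prop:transfer}
If $0\in T$, then $0\le\cJ(\sigma)-\cI(\sigma)\le10\sigma\sqrt{3i_\sigma+2}$ for every $\sigma>0$.
\end{proposition}

Finally, we state in what sense the constants are optimal. The sets range over all dimensions, and the proof is in Section \ref{sec:examples}.

\begin{proposition}[Optimality]\label{prop:optimal}
\leavevmode
\begin{enumerate}
\item[(i)] For all $\sigma,\nu>0$, the coefficients $\min\{\sigma,\nu/2\}$ and $\sigma+\nu/2$ in \eqref{eq:main-mean} and \eqref{eq:main-mode} are best possible, even for symmetric sets with $i_\sigma\to\infty$. The upper bound in \eqref{eq:main-mode} is best possible for each fixed value of $i_\sigma$. The factor $2$ in Corollary \ref{cor:mono} is best possible.
\item[(ii)] Suppose that $w(T)\le a\sigma i_\sigma+b\cJ(\sigma)+C\sigma$ for all symmetric $T$ and all $\sigma>0$, where $a,b,C\ge0$. Then $a\ge1$ and $b\ge\frac12$. If $b=\frac12$ then $a\ge\frac32$, and if $a=1$ then $b\ge1$.
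\item[(iii)] The constants $1+\pi$ and $1+\pi/2$ in Theorem \ref{thm:one} are best possible. The lower bound in \eqref{eq:pi} is an equality for segments.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not claim optimality for the correction $\delta$ in \eqref{eq:main-mode}, the error in Proposition \ref{prop:transfer}, or the constants $\frac14$, $\frac83$ and $1.28$. In particular, we do not know whether $\delta$ can be taken bounded when $\nu\ge2\sigma$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

Set $v_k=V_k(T/\sqrt{2\pi})$, so that $v_0=1$ and $v_1=w(T)$. We work with the ratios
\[
m_k=\frac{(k+1)v_{k+1}}{v_k}\quad(k<\dim T),\qquad m_k=0\quad(k\ge\dim T),
\]
which were also studied by Vitale \cite{Vit01}. The inequality of Chevet \cite{Che} and McMullen \cite{McM} says that
\begin{equation}\label{eq:ulc}
w(T)=m_0\ge m_1\ge m_2\ge\cdots .
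\end{equation}
The probabilities $p_k=\P\{Z_\sigma=k\}$ satisfy $\sigma kp_k=m_{k-1}p_{k-1}$ for $k\ge1$. Hence, with $i=i_\sigma$,
\begin{equation}\label{eq:mode}
\sigma\mu_\sigma=\E\,m_{Z_\sigma},\qquad m_i\le\sigma(i+1),\qquad m_{i-1}\ge\sigma i\quad\text{if }i\ge1.
\end{equation}

The two main estimates are the following. They are proved in Sections \ref{sec:stein} and \ref{sec:langevin}, respectively.

\begin{proposition}\label{prop:ratios}
Let $0\le k\le\dim T$.
\begin{enumerate}
\item[(i)] For every $\nu>0$, we have $F(\nu)\le m_k+\nu k/2$.
\item[(ii)] If $k\ge1$, then $m_{k-1}(m_{k-1}-m_k)\le R(T)^2$.
\item[(iii)] For every nonempty compact convex $M\subset T$,
\[
2w(M)\le w(T)+m_k+R(M)^2\sum_{j<k}\frac1{m_j}.
\]
\end{enumerate}
\end{proposition}

The case $k=1$ of (ii) is known. It follows by expanding to second order the lower bound on the Wills functional in \cite[Theorem 1.2]{AHY}.

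\begin{proposition}\label{prop:lower}
For every $\sigma>0$, we have $\sigma\mu_\sigma\le F(2\sigma)$.
\end{proposition}

We also need to pass between the mean and the mode.

\begin{lemma}\label{lem:mode}
Let $i=i_\sigma$ and $0<c<1$. Then
\[
\max\{i/2,\ i-\sqrt i\}\le\mu_\sigma\le i+1+\sqrt{i+1}
\qquad\text{and}\qquad
\mu_{c\sigma}\ge i-\frac{c}{1-c}.
\]
\end{lemma}

\begin{proof}
Put $p_{-1}=0$. By \eqref{eq:ulc} and \eqref{eq:mode}, $kp_k\ge ip_{k-1}$ for $k\le i$. Thus $p_0\le\dots\le p_i$, which gives $\mu_\sigma\ge i/2$. Also $(i-k)p_k\le i(p_k-p_{k-1})$, so
\[
\E(i-Z_\sigma)_+^2\le i\sum_{k\le i}(i-k)(p_k-p_{k-1})=i\sum_{k<i}p_k\le i .
\]
Similarly, with $a=i+1$ we have $kp_k\le ap_{k-1}$ for $k>a$, so
\[
\E(Z_\sigma-a)_+^2\le a\sum_{k>a}(k-a)(p_{k-1}-p_k)\le a .
\]
The bounds on $\mu_\sigma$ follow by Jensen's inequality.

The law $p'$ of $Z_{c\sigma}$ is proportional to $c^{-k}p_k$, so $p'_{k-1}\le cp'_k$ for $k\le i$. Summing gives $\P\{Z_{c\sigma}\le k-1\}\le c\,\P\{Z_{c\sigma}\le k\}$ for $k\le i$. Therefore
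\[
\E(i-Z_{c\sigma})_+=\sum_{l\ge1}\P\{Z_{c\sigma}\le i-l\}\le\sum_{l\ge1}c^l=\frac{c}{1-c}.\qedhere
\]
\end{proof}

We can now prove Theorem \ref{thm:main}. Average Proposition \ref{prop:ratios}(i) over $k=Z_\sigma$, or take $k=i_\sigma$. By \eqref{eq:mode}, this gives the upper bounds in \eqref{eq:main-mean} and \eqref{eq:main-mode}.

For the lower bounds, the monotonicity of $F$, \eqref{eq:scaling} and Proposition \ref{prop:lower} give
\[
F(\nu)\ge\min\Big\{1,\frac{\nu}{2\sigma}\Big\}F(2\sigma)\ge\min\Big\{\sigma,\frac\nu2\Big\}\mu_\sigma .
\]
Lemma \ref{lem:mode} then yields \eqref{eq:main-mode} with $\delta=\sqrt{i_\sigma}$. If $c=\nu/(2\sigma)<1$, we use instead
\[
F(\nu)\ge\frac\nu2\,\mu_{c\sigma}\ge\frac\nu2\Big(i_\sigma-\frac{\nu}{2\sigma-\nu}\Big).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:one}}\label{sec:proof-one}

Let $i=i_\sigma$. By \eqref{eq:ulc} and \eqref{eq:mode}, $\sum_{j<i}1/m_j\le1/\sigma$. Proposition \ref{prop:ratios}(iii), with $k=i$ and $M=T\cap r(\sigma)B_2^d$, gives
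\[
2\cT(\sigma)=2w(M)-\frac{r(\sigma)^2}{\sigma}\le w(T)+m_i\le w(T)+\sigma(i+1).
\]
By \eqref{eq:decomp} the left side equals $2w(T)-\cJ(\sigma)$, and \eqref{eq:one} follows.

The bound $\sigma i\le w(T)$ is immediate from \eqref{eq:ulc} and \eqref{eq:mode}. By Proposition \ref{prop:ratios}(ii),
\[
w(T)^2-m_i^2=\sum_{j<i}(m_j+m_{j+1})(m_j-m_{j+1})\le2iR(T)^2,
\]
which proves \eqref{eq:radius}.

Now take $\sigma=\diam(T)/\sqrt{2\pi}$. Since $T$ contains a segment of length $\diam(T)$, we have $w(T)\ge\sigma$. Hence $p_1\ge p_0$, and $i^\star$ is a mode of $Z_\sigma$. Jung's inequality gives $R(T)^2\le\diam(T)^2/2=\pi\sigma^2$, and if $T=-T$ then $R(T)^2=\pi\sigma^2/2$. Substituting in \eqref{eq:radius} proves the remaining claims. \qed

\subsection{Proofs of Corollaries \ref{cor:width} and \ref{cor:mono} and Proposition \ref{prop:transfer}}

\begin{proof}[Proof of Corollary \ref{cor:width}]
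By \eqref{eq:decomp}, $w(T)-\frac12\cI(\sigma)=F_0(\sigma)\le F(\sigma)$, with equality if the origin is a center. So \eqref{eq:intro} follows from \eqref{eq:main-mode} with $\nu=\sigma$ and $\delta=1$. For the last claim, $F(\sigma)\ge\sigma\mu_\sigma/2\ge\sigma i_\sigma/4$ by \eqref{eq:main-mean} and Lemma \ref{lem:mode}, and $i_\sigma\ge1$ when $\sigma<w(T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
By scaling, let $\sigma=1$. By \eqref{eq:two}, $\mu_1(M)\le F_M(2)\le F_T(2)\le2\mu_1(T)$.

For $\theta\in T$, put $z=\Pi_T(\theta+g)-\theta$. Then $\langle g-z,y-z\rangle\le0$ for all $y\in T-\theta$. Taking $y=0$ gives $\|z\|^2\le\langle g,z\rangle$. For general $y$ we get
\[
\langle g,y\rangle-\tfrac14\|y\|^2\le\langle g,z\rangle-\|z-y/2\|^2\le\langle g,z\rangle .
\]
Hence $\frac34\mathrm{df}_1(\theta)\le\E[\langle g,z\rangle-\frac14\|z\|^2]\le F_\theta(2)\le\mathrm{df}_1(\theta)$. Maximize over $\theta\in T$ and use \eqref{eq:two}.
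\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
By scaling, let $\sigma=1$. By \eqref{eq:decomp}, $\cJ(1)-\cI(1)=2(F_0(1)-\cT(1))$, and this is nonnegative by the definitions.

Let $x=\Pi_T(g)$ and $\rho^2=\E\|x\|^2$, and let $s$ be a median of $\|x\|$. Recall that any median lies within one standard deviation of the mean. Since $\|x\|$ is a $1$-Lipschitz function of $g$, the Gaussian Poincar\'e inequality gives $s\le\rho+1$. Markov's inequality gives $s\le\sqrt2\rho$.

The variable $\xi=h_{T\cap sB_2^d}(g)-\langle g,x\rangle$ is nonnegative when $\|x\|\le s$, so it has a nonnegative median. As a function of $g$, the quantity $\langle g,x\rangle-\|x\|^2/2$ has gradient $x$. Thus $\|\nabla\xi\|\le s+2\|x\|$ almost everywhere, and $\E\xi\ge-\sqrt{\Var\xi}\ge-(s+2\rho)$. Therefore
\[
\cT(1)\ge w(T\cap sB_2^d)-\frac{s^2}2
\ge F_0(1)-\frac{s^2-\rho^2}{2}-s-2\rho
\ge F_0(1)-\frac{3s+5\rho}{2}\ge F_0(1)-5\rho .
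\]
Finally, $\|x\|^2\le\langle g,x\rangle$ implies $\rho^2\le2F_0(1)$, and $2F_0(1)\le3i_1+2$ by \eqref{eq:main-mode}.
\end{proof}

\section{Area measures and Stein's identity}\label{sec:stein}

In this section we prove Proposition \ref{prop:ratios}. Its statement does not depend on the ambient dimension, so we may assume $d\ge k+3$.

Call a convex body \emph{smooth} if, away from the origin, its support function is $C^\infty$ with Hessian of rank $d-1$. Smooth bodies are dense in the Hausdorff metric \cite[Section 3.4]{Sch}. By adding small balls, we can approximate $T$ from outside by smooth bodies, and a pair $M\subset T$ by nested smooth pairs. The quantities $v_j$ and $R$ are continuous, $v_j(T)>0$ for $j\le\dim T$, and $F_T$ is monotone in $T$. It therefore suffices to treat smooth $T$ and $M$.

\subsection{A Stein kernel of trace $d-k$}

Write $h=h_T$ and $H(u)=\nabla^2h(u)$ for $u\ne0$. The matrix $H(u)$ is positive semidefinite and homogeneous of degree $-1$ in $u$, and its kernel is $\R u$. Define scalars $e_k(u)$ and symmetric matrices $N_k(u)$ by
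\[
\det(I_d+tH)=\sum_kt^ke_k,\qquad\cof(I_d+tH)=\sum_kt^kN_k .
\]
Thus $e_k$ is the $k$th elementary symmetric function of the eigenvalues of $H$, and $e_k>0$ for $k\le d-1$. In an eigenbasis of $H$ the matrix $N_k$ is diagonal, and its $a$th entry is the same symmetric function with the $a$th eigenvalue omitted. Hence
\begin{equation}\label{eq:newton}
0\preceq N_k\preceq e_kI_d,\qquad\tr N_k=(d-k)e_k,\qquad\tr(N_kH)=(k+1)e_{k+1},\qquad N_ku=e_ku .
\end{equation}
Since $I_d+tH$ is a Jacobian matrix, Piola's identity shows that the rows of each $N_k$ are divergence free; see also \cite{Rei}.

For $k\le d-1$, the classical formula for intrinsic volumes in terms of principal radii of curvature \cite[Section 5.3]{Sch} reads $\int_{S^{d-1}}e_k=(d-k)\kappa_{d-k}V_k(T)$. Since $e_k$ is homogeneous of degree $-k$, polar coordinates give
\[
\E\,e_k(g)=(2\pi)^{-d/2}(d-k)\kappa_{d-k}V_k(T)\int_0^\infty r^{d-k-1}e^{-r^2/2}\,\ud r=v_k .
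\]
Let $\E_k$ denote expectation over a vector $u$ with density $e_k/v_k$ with respect to the standard Gaussian measure. Under $\E_k$, the norm $\|u\|$ has the $\chi_{d-k}$ distribution and is independent of $u/\|u\|$. Put $\Gamma_k=N_k/e_k$, so that
\[
0\preceq\Gamma_k\preceq I_d,\qquad\tr(I_d-\Gamma_k)=k .
\]

\begin{lemma}\label{lem:stein}
Let $k\le d-2$. Let $b\colon\R^d\setminus\{0\}\to\R^d$ be locally Lipschitz, with $\|b(u)\|+\|u\|\,\|\nabla b(u)\|$ bounded almost everywhere by a polynomial in $\|u\|$. Then
\begin{equation}\label{eq:stein}
\E_k\langle u,b\rangle=\E_k\tr(\Gamma_k\nabla b).
\end{equation}
In particular, $\E_kh=m_k$.
\end{lemma}

\begin{proof}
Because $N_k$ is symmetric and divergence free, and $N_ku=e_ku$,
\[
\operatorname{div}\big(e^{-\|u\|^2/2}N_kb\big)=e^{-\|u\|^2/2}\big(\tr(N_k\nabla b)-e_k\langle u,b\rangle\big).
\]
Integrate over $\{\|u\|>\eps\}$ and let $\eps\to0$. The boundary term is $O(\eps^{d-1-k})$. Near the origin the integrands are $O(\|u\|^{-k-1})$, hence integrable. This proves \eqref{eq:stein}. For the last claim, take $b=\nabla h$ and use $\langle u,\nabla h\rangle=h$ together with \eqref{eq:newton}.
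\end{proof}

\subsection{Proof of Proposition \ref{prop:ratios}(i)}

Translate $T$ so that the origin is a center at scale $\nu$, and let
\[
f(y)=\sup_{x\in T}\Big\{\langle y,x\rangle-\frac{\|x\|^2}{2\nu}\Big\}.
\]
Then $f\le h$ and $\E f(g)=F(\nu)$. The function $f$ is convex with $\nu$-Lipschitz gradient $\nabla f(y)=\Pi_T(\nu y)$. So $0\preceq\nabla^2f\preceq\nu I_d$ almost everywhere.

Let $u$ be distributed as under $\E_k$, independently of $g$, and put $y_s=\sqrt s\,u+\sqrt{1-s}\,g$. For $0<s<1$, we apply \eqref{eq:stein} in $u$ and Gaussian integration by parts in $g$:
\[
\frac{\ud}{\ud s}\E f(y_s)
=\frac{\E\langle u,\nabla f(y_s)\rangle}{2\sqrt s}-\frac{\E\langle g,\nabla f(y_s)\rangle}{2\sqrt{1-s}}
=-\frac12\E\tr\big[(I_d-\Gamma_k(u))\nabla^2f(y_s)\big]\ge-\frac{\nu k}{2}.
\]
Integrating over $s$ gives $F(\nu)-\nu k/2\le\E_kf\le\E_kh=m_k$. \qed

\subsection{Proof of Proposition \ref{prop:ratios}(ii) and (iii)}

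Let $j\le d-2$, and let $\varphi,\psi$ be positively $1$-homogeneous functions that are $C^\infty$ away from the origin. Define
\[
\cQ_j(\varphi,\psi)=\E_j\big[\varphi\tr(\Gamma_j\nabla^2\psi)\big],\qquad
\cD_j(\varphi,\psi)=\E_j\varphi\;\E_j\psi-\cQ_j(\varphi,\psi).
\]
Taking $b=\varphi\nabla\psi$ in \eqref{eq:stein} gives $\cQ_j(\varphi,\psi)=\E_j[\varphi\psi]-\E_j\langle\Gamma_j\nabla\varphi,\nabla\psi\rangle$. Thus both forms are symmetric, and
\begin{equation}\label{eq:D-upper}
\cD_j(\varphi,\varphi)=\E_j\langle\Gamma_j\nabla\varphi,\nabla\varphi\rangle-\Var_j(\varphi)\le\E_j\|\nabla\varphi\|^2 .
\end{equation}
By \eqref{eq:newton}, $\cQ_j(\varphi,h)=m_j\E_{j+1}\varphi$. Since $\E_jh=m_j$, this gives
\begin{equation}\label{eq:D-step}
\cD_j(\varphi,h)=m_j\big(\E_j\varphi-\E_{j+1}\varphi\big).
\end{equation}

\begin{lemma}\label{lem:psd}
The form $\cD_j$ is positive semidefinite.
\end{lemma}

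\begin{proof}
The quantity $\tr(N_j\nabla^2\psi)$ is the derivative of the $(j+1)$st elementary symmetric function at $H$ in the direction $\nabla^2\psi$. It is therefore a fixed positive multiple of the mixed discriminant, on $u^\perp$, of $\nabla^2\psi$, $j$ copies of $H$, and $d-j-2$ copies of the identity. By the integral formula for mixed volumes (see \cite{Sch,SvH}), there is a constant $c>0$ such that for all smooth bodies $A,A'$,
\[
\cQ_j(h_A,h_{A'})=c\,V\big(A,A',T[j],B_2^d[d-j-2]\big).
\]
With $\beta(u)=\|u\|$, the Alexandrov--Fenchel inequality \cite[Theorem 7.3.1]{Sch} therefore states that
\[
\cQ_j(\varphi,\varphi)\,\cQ_j(\beta,\beta)\le\cQ_j(\varphi,\beta)^2
\]
for $\varphi=h_A$. This inequality is unchanged when $\varphi$ is replaced by $\varphi+t\beta$. For any $\varphi$ and large $t$, the function $\varphi+t\beta$ is the support function of a smooth body. So the inequality holds for all $\varphi$.

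Put $n=d-j$. Since $\tr\Gamma_j=n$ and $\Gamma_ju=u$, we have $\tr(\Gamma_j\nabla^2\beta)=(n-1)/\|u\|$. By the independence of norm and direction,
\[
\cQ_j(\beta,\beta)=n-1,\qquad\cQ_j(\varphi,\beta)=(n-1)\frac{\E_j\varphi}{\E\chi_n}.
\]
Finally, $(\E\chi_n)^2=n-\Var(\chi_n)\ge n-1$. Hence $\cQ_j(\varphi,\varphi)\le(\E_j\varphi)^2$.
\end{proof}

To prove (ii), translate $T$ into $R(T)B_2^d$, so that $\|\nabla h\|\le R(T)$. By \eqref{eq:D-step} and \eqref{eq:D-upper},
\begin{equation}\label{eq:D-h}
m_{k-1}(m_{k-1}-m_k)=\cD_{k-1}(h,h)\le R(T)^2 .
\end{equation}

To prove (iii), translate both sets so that $M\subset R(M)B_2^d$. Let $\varphi=h_M$ and $b_j=\E_j\varphi$. For $j<k$, Lemma \ref{lem:psd}, \eqref{eq:D-step} and \eqref{eq:D-upper} give
\[
0\le\cD_j(h-\varphi,h-\varphi)\le m_j\big[(m_j-m_{j+1})-2(b_j-b_{j+1})\big]+R(M)^2 .
\]
Dividing by $m_j$ and summing over $j<k$, we obtain
\[
2(b_0-b_k)\le m_0-m_k+R(M)^2\sum_{j<k}\frac1{m_j}.
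\]
Here $b_0=w(M)$ and $m_0=w(T)$. Also $b_k\le m_k$, because $\varphi\le h$. This proves (iii). \qed

\section{The Wills functional and a coupling of diffusions}\label{sec:langevin}

Proposition \ref{prop:lower} rests on the following lemma. It says that a distribution with small Fisher information can be made to correlate well with any centered function of a Gaussian vector. We write $\|X\|_{L^2}=(\E\|X\|^2)^{1/2}$.

\begin{lemma}\label{lem:coupling}
Let $q\propto e^{-V}$ be a probability density on $\R^d$ with finite second moment and with $\nabla V$ Lipschitz. Let $\eta\colon\R^d\to\R^d$ be Lipschitz with $\E\eta(g)=0$. Then
\[
\sup\ \E\langle Y,\eta(g)\rangle\ \ge\ 2\,\E\langle g,\eta(g)\rangle-\|\nabla V(Y)\|_{L^2}\|\eta(g)\|_{L^2},
\]
where the supremum is over all couplings of $Y\sim q$ with a standard Gaussian vector $g$.
\end{lemma}

\begin{proof}
Take $Y_0\sim q$, a standard Gaussian vector $G_0$, and a Brownian motion $B$, all independent. Solve
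\[
\ud Y_t=-\nabla V(Y_t)\,\ud t+\sqrt2\,\ud B_t,\qquad\ud G_t=-G_t\,\ud t+\sqrt2\,\ud B_t .
\]
The drifts are Lipschitz, so strong solutions exist. Each process starts from its invariant law, so $Y_t\sim q$ and $G_t$ is standard Gaussian for every $t$.

Let $(P_s)$ be the Ornstein--Uhlenbeck semigroup. We use two of its standard properties \cite{BGL}: $\nabla P_s\eta=e^{-s}P_s\nabla\eta$, and, since $\eta$ is centered, $\|P_s\eta(g)\|_{L^2}\le e^{-s}\|\eta(g)\|_{L^2}$. Fix $\tau>0$. The process $M_t=P_{\tau-t}\eta(G_t)$, $0\le t\le\tau$, is a martingale with
\[
\ud M_t=\sqrt2\,e^{-(\tau-t)}(P_{\tau-t}\nabla\eta)(G_t)\,\ud B_t,\qquad
\|M_t\|_{L^2}\le e^{-(\tau-t)}\|\eta(g)\|_{L^2}.
\]
Since $M_0$ is centered and independent of $Y_0$, we have $\E\langle Y_0,M_0\rangle=0$. Apply It\^o's formula to the inner product $\langle Y_t,M_t\rangle$. The stochastic integrals have square-integrable integrands, because $\nabla\eta$ is bounded and $q$ has a second moment. Using $\E\operatorname{div}\eta(g)=\E\langle g,\eta(g)\rangle$, we obtain
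\begin{align*}
\E\langle Y_\tau,\eta(G_\tau)\rangle
&=\int_0^\tau\Big(2e^{-(\tau-t)}\E\langle g,\eta(g)\rangle-\E\langle\nabla V(Y_t),M_t\rangle\Big)\ud t\\
&\ge(1-e^{-\tau})\Big(2\,\E\langle g,\eta(g)\rangle-\|\nabla V(Y)\|_{L^2}\|\eta(g)\|_{L^2}\Big).
\end{align*}
The pair $(Y_\tau,G_\tau)$ is an admissible coupling. Let $\tau\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

By \eqref{eq:scaling}, we may assume $\sigma=1$. Hadwiger's formula for the Wills functional \cite{Had} states that for all $s>0$,
\begin{equation}\label{eq:hadwiger}
\int_{\R^d}e^{-\dist(y,T)^2/(2s^2)}\,\ud y=(2\pi s^2)^{d/2}\sum_kv_ks^{-k}.
\end{equation}
Let $V(y)=\dist(y,T)^2/2$ and $Y\sim q\propto e^{-V}$. The gradient $\nabla V(y)=y-\Pi_T(y)$ is Lipschitz and has norm $\dist(y,T)$. As in \cite{LMNPT}, the logarithmic derivative of \eqref{eq:hadwiger} at $s=1$ gives
\[
a^2:=\|\nabla V(Y)\|_{L^2}^2=\E\dist(Y,T)^2=d-\mu_1 .
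\]

Translate $T$ so that the origin is a center at scale $2$, and set $\eta(x)=x-\frac12\Pi_T(2x)$. By \eqref{eq:center} and \eqref{eq:F},
\[
\E\eta(g)=0,\qquad b^2:=\|\eta(g)\|_{L^2}^2=\tfrac14\E\dist(2g,T)^2=d-F(2).
\]
So we must show that $b\le a$.

The vector $\eta(x)$ lies in the normal cone of $T$ at the point $\Pi_T(2x)=2x-2\eta(x)$. Hence, for all $x,y\in\R^d$,
\begin{align*}
\langle y,\eta(x)\rangle
&\le\langle\Pi_T(y),\eta(x)\rangle+\dist(y,T)\|\eta(x)\|\\
&\le2\langle x,\eta(x)\rangle-2\|\eta(x)\|^2+\dist(y,T)\|\eta(x)\| .
\end{align*}
Every coupling of $Y$ and $g$ therefore satisfies
\[
\E\langle Y,\eta(g)\rangle\le2\,\E\langle g,\eta(g)\rangle-2b^2+ab .
\]
Comparing with Lemma \ref{lem:coupling} gives $-ab\le-2b^2+ab$. Thus $b\le a$. \qed

\section{Examples: optimality of the constants}\label{sec:examples}

In this section we prove Proposition \ref{prop:optimal}. By \eqref{eq:hadwiger}, the polynomial $W_T(t)=\sum_kv_k(T)t^k$ is multiplicative over Cartesian products. In particular, $\mu_\sigma$ is additive.

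\subsection{Balls, cubes and their convex hulls}

For part (i) we may take $\sigma=1$, by scaling.

\paragraph{Large balls.} For $T=LB_2^j$ and $L\to\infty$, the law of $Z_1$ concentrates at $j$, and $F(\nu)\to\nu j/2$ by \eqref{eq:F}.

\paragraph{Small cubes.} For $\lambda>0$, let $C_n\subset\R^n$ be the centered cube of side $\sqrt{2\pi}\,\lambda/n$. Then $W_{C_n}(t)=(1+\lambda t/n)^n$, so $w(C_n)=\lambda$ and $Z_1$ is binomial. As $n\to\infty$, we have $\mu_1\to\lambda$, and eventually $i_1=\lfloor\lambda\rfloor$ if $\lambda$ is not an integer. Also $R(C_n)\to0$. Since $\lambda-R(C_n)^2/(2\nu)\le F(\nu)\le\lambda$, we get $F(\nu)\to\lambda$.

\medskip
Taking $j$ and $\lambda$ large, these two examples show that the coefficient $\min\{\sigma,\nu/2\}$ cannot be increased. Cubes with $\lambda\uparrow1$ show that the upper bound in \eqref{eq:main-mode} is optimal when $i_\sigma=0$.

\paragraph{The convex hull of the two.} Fix $j\ge1$, $0<\lambda<j+1$ and $n$. Let
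\[
T_L=\conv\big((LB_2^j\times\{0\})\cup(\{0\}\times C_n)\big)
=\big\{(Lx,y):\|x\|\le1,\ y\in(1-\|x\|)C_n\big\}.
\]
As $L\to\infty$, the distance from $(Lx,y)$ to $T_L$ increases to $\dist(y,(1-\|x\|)C_n)$ if $\|x\|\le1$, and to $\infty$ otherwise. Apply \eqref{eq:hadwiger} to $T_L$ and to the sets $(1-\|x\|)C_n$. By dominated convergence, for every $s>0$,
\[
\frac{(2\pi s^2)^{j/2}}{L^j}\sum_kv_k(T_L)s^{-k}
\ \longrightarrow\ \sum_lv_l(C_n)s^{-l}\int_{B_2^j}(1-\|x\|)^l\,\ud x
=\kappa_j\sum_l\frac{j!\,l!}{(j+l)!}\,v_l(C_n)s^{-l}.
\]
The number of terms is fixed, so the coefficients converge. Thus
\[
\frac{v_{j-1}(T_L)}{v_j(T_L)}\to0,\qquad\frac{v_{j+1}(T_L)}{v_j(T_L)}\to\frac{\lambda}{j+1}<1 .
\]
By \eqref{eq:ulc}, the unique peak index of $T_L$ is $j$ when $L$ is large. Lemma \ref{lem:mode} then gives $\mu_1(T_L)\le j+1+\sqrt{j+1}$.

On the other hand, for $0<\eps<1$ the set $T_L$ contains the product $M=\eps LB_2^j\times(1-\eps)C_n$. Let $L\to\infty$, then $n\to\infty$, then $\eps\to0$ and $\lambda\uparrow j+1$. By additivity and the first two examples,
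\[
F_{T_L}(\nu)\ge F_M(\nu)\to\frac{\nu j}2+j+1,\qquad\mu_1(M)\to2j+1 .
\]
The first limit is the upper bound in \eqref{eq:main-mode} for $i_1=j$. Letting $j\to\infty$ shows that the upper bound in \eqref{eq:main-mean} and the factor $2$ in Corollary \ref{cor:mono} are also optimal. This proves part (i).

\medskip
Three of the four claims in part (ii) follow as well. For the cubes, $\cJ(1)\le R(C_n)^2\to0$ and $i_1\le\lambda=w(C_n)$, so large $\lambda$ forces $a\ge1$. For a fixed $T\ne\{0\}$ and $\sigma\to0$, we have $\sigma i_\sigma\to0$ and $\cJ(\sigma)\le2w(T)$, which forces $b\ge\frac12$. If $b=\frac12$, then \eqref{eq:decomp} and Proposition \ref{prop:transfer} give $F(1)\le ai_1+C+5\sqrt{3i_1+2}$ for all symmetric sets. By part (i), $a\ge\frac32$.

\subsection{Products of simplices and of crosspolytopes}

\begin{lemma}\label{lem:products}
Let $S$ be a compact convex set with $\dim S\ge1$ and ratios $m_l$, and put $D=m_0(m_0-m_1)$. Let $T_n=n^{-1/2}S^n$ be the rescaled Cartesian power. For all $\sigma,\eps>0$, there is an $n$ such that every peak index of $T_n$ satisfies
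\[
\frac{w(T_n)}{\sigma}-i_\sigma(T_n)\ge1+\frac{D}{\sigma^2}-\eps .
\]
\end{lemma}

\begin{proof}
Let $2\le k<n$ and $c_k=v_k(S^n)$. Draw nonnegative integers $(\zeta_1,\dots,\zeta_n)$ with sum $k$, with probability $\prod_av_{\zeta_a}(S)/c_k$. Comparing the coefficients of $t^k$ in $(W_S^n)'=nW_S'W_S^{n-1}$ gives
\[
m_k(S^n)=n\,\E\,m_{\zeta_1}.
\]
Since $\E\zeta_1=k/n$, it follows that $m_k(S^n)\ge(n-k)m_0$.

By \eqref{eq:ulc}, $l(l-1)v_l(S)\le m_0^2v_{l-2}(S)$ for $l\ge2$. Hence
\[
\E\,\zeta_1(\zeta_1-1)\le\frac{m_0^2c_{k-2}}{c_k}=\frac{m_0^2\,k(k-1)}{m_{k-1}(S^n)\,m_{k-2}(S^n)}\le\frac{k^2}{(n-k)^2}.
\]
Also $\P\{\zeta_1\ge1\}\ge\E\zeta_1-\E\,\zeta_1(\zeta_1-1)$, and $m_l\le m_1$ for $l\ge1$. Therefore
\[
m_k(T_n)=\sqrt n\,\E\,m_{\zeta_1}\le\sqrt n\,\Big[m_0-(m_0-m_1)\Big(\frac kn-\frac{k^2}{(n-k)^2}\Big)\Big].
\]

Note that $w(T_n)=\sqrt n\,m_0$. Put $x_n=w(T_n)/\sigma-D/\sigma^2$ and $k=\lfloor x_n\rfloor$. As $n\to\infty$, the last display gives $m_k(T_n)/\sigma\le x_n+o(1)$. We may assume $\eps<1$. Since $x_n\to\infty$ with increments tending to zero, its fractional part lies in $[1-\eps,1-\eps/2]$ for infinitely many $n$. For large such $n$ we have $m_k(T_n)<\sigma(k+1)$. By \eqref{eq:ulc} and \eqref{eq:mode}, every peak index is then at most $k$, and $k\le x_n-1+\eps$.
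\end{proof}

By \eqref{eq:D-upper} and \eqref{eq:D-h}, a smooth body $S$ satisfies
\[
D=\E\|\nabla h_S(g)\|^2-\Var h_S(g).
\]
This identity extends to all compact convex sets by approximation, since the gradients of the support functions are bounded and converge almost everywhere.

Let $S\subset\R^N$ be either the crosspolytope $B_1^N$ or the simplex spanned by the standard basis. In both cases $\|\nabla h_S\|=1$ almost everywhere. Moreover, $h_S(g)$ equals $\max_a|g_a|$ or $\max_ag_a$, and both have variance $O(1/\log N)$ \cite{BT,ChaBook}. Hence $D\to1$ as $N\to\infty$.

For the crosspolytope, $T_n$ is symmetric and lies in the unit ball, so $\cJ(\sigma)\le1/\sigma$. If the inequality in part (ii) holds with $a=1$, then Lemma \ref{lem:products} gives $\sigma+1/\sigma\le b/\sigma+C\sigma$ for every $\sigma>0$. Letting $\sigma\to0$ gives $b\ge1$, which completes part (ii).

For part (iii), note that $\diam(T_n)=\diam(S)$, and take $\sigma^2=\diam(S)^2/(2\pi)$. For the simplex, $\sigma^{-2}=\pi$. For the crosspolytope, $\sigma^{-2}=\pi/2$. By Lemma \ref{lem:products}, the difference $\sqrt{2\pi}\,w(T_n)/\diam(T_n)-i^\star$ comes arbitrarily close to $1+\pi$ and to $1+\pi/2$, respectively. This difference is translation invariant, so we may arrange that $0\in T_n$. Finally, a segment has $i^\star=1=\sqrt{2\pi}\,w(T)/\diam(T)$. This proves Proposition \ref{prop:optimal}. \qed

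\end{document}
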